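\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm,booktabs}
\allowdisplaybreaks

\begin{document}

\title{Isovector and positive-parity states in the spectrum of singly-strange hidden-bottom and double-bottom molecular pentaquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent one-boson-exchange calculation predicts twenty singly-strange hidden-bottom and double-bottom molecular pentaquarks, all isoscalar and of negative parity. We show analytically that the same Lagrangians, couplings and form factor give a much larger spectrum. The model has at least 31 levels for every cutoff $\Lambda\ge0.38$ GeV, the value fixed by the deuteron. It has at least 40 for every $\Lambda\ge0.50$ GeV and at least 52 for every $\Lambda\ge0.60$ GeV. Already at $0.38$ GeV, the tensor force binds the double-bottom $\Xi_b'\bar B^*$ state with $I(J^P)=0(1/2^+)$ and the $\Xi_b^*\bar B^*$ state with $0(3/2^+)$. At the same cutoff, $K$ and $K^*$ exchanges bind two hidden-bottom states with $1(1/2^-)$. The 52 levels include 17 of positive parity and five isovectors. We also prove that, with this form factor, the ground-state energy of a static coupled-channel Hamiltonian cannot increase with the cutoff, whatever the signs of the couplings. A variational lower bound is given for the binding energy of every level.
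\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

Many hadrons found since the $X(3872)$ \cite{X} lie close to a two-hadron threshold and are candidates for hadronic molecules \cite{reviews}. Among them are the narrow hidden-charm pentaquarks \cite{Pc}, the strange states $P_{\psi s}^\Lambda(4459)$ and $P_{\psi s}^\Lambda(4338)$ \cite{Pcs}, and the double-charm $T_{cc}^+$ \cite{Tcc}. Bottom hadrons should feel nearly the same forces at a lower cost in kinetic energy, so their molecular spectrum should be richer.

Wang, Cui, Chen and Liu \cite{WCCL} recently studied the $\Xi_b^{(\prime,*)}B^{(*)}$ and $\Xi_b^{(\prime,*)}\bar B^{(*)}$ systems in the one-boson-exchange (OBE) model. They take $\Lambda\simeq0.38$ GeV from the deuteron as a reference cutoff and give numerical solutions at selected values between $0.24$ and $0.60$ GeV. They find ten isoscalar states of negative parity in each sector and no isovector state. Luo, Zhang and Zhu \cite{Luo} then applied complex scaling, with a different form factor. They obtain several isovector poles, but none in the hidden-bottom $1(1/2^-)$ channel. Both calculations are restricted to negative parity and to nonstrange bottom mesons.

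Related states have been discussed in other models. Chen, Wang and Zhu \cite{CWZ} obtained $\Lambda_bB_s$- and $\Sigma_bB_s$-type molecules from a contact interaction, and Ref.~\cite{OEF} found isoscalar and isovector hidden-bottom candidates in a quark model. Vector-exchange models give $S$-wave $\Xi_b\bar B$- and $\Omega_b\bar B_s$-type molecules \cite{Oset,QQsss}. $P$ waves have been studied for nonstrange hidden-heavy pentaquarks \cite{Shimizu,Wan} and for strange pentaquarks with one bottom quark \cite{Zheng}. To our knowledge, positive-parity $\Xi_b^{(\prime,*)}\bar B^{(*)}$ molecules have not been predicted.

In this work we keep the Lagrangians, couplings, form factor and definition of a molecular level used in Ref.~\cite{WCCL}. We admit both parities, and all pairs of a ground-state bottom baryon and bottom meson with total strangeness $-1$. We prove the following lower bounds on the number of levels, counting each spin and isospin multiplet once.
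\begin{center}
\begin{tabular}{lccc}
\toprule
For every cutoff (GeV) & $\ge0.38$ & $\ge0.50$ & $\ge0.60$\\
\midrule
Levels of Ref.~\cite{WCCL} & 20 & 20 & 20\\
Positive parity, double bottom & 2 & 5 & 17\\
Isovector, hidden bottom & 2 & 5 & 5\\
$\Lambda_bB_s^{(*)}$ & -- & 3 & 3\\
$\Omega_b^{(*)}\bar B_s^{(*)}$ & 7 & 7 & 7\\
\midrule
Total & 31 & 40 & 52\\
\bottomrule
\end{tabular}
\end{center}
Thus the restriction to $I=0$ and negative parity comes from the choice of channels, and it fails at the reference cutoff itself. The bounds are obtained by inserting numbers into closed formulas, and two monotonicity results extend them to all larger cutoffs.

Section~\ref{theory} gives the potentials, their matrix elements and the monotonicity results. Section~\ref{results} treats the individual systems, and Sec.~\ref{summary} discusses the consequences and limitations.

\section{Theoretical Framework}\label{theory}

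\subsection{Effective Lagrangians}

In the notation of Ref.~\cite{WCCL}, the terms we need for the heavy mesons, antitriplet baryons and sextet baryons are
\begin{align}
\mathcal L_H={}&g_S\langle\bar H\sigma H\rangle+ig\langle\bar H\gamma_\mu\mathcal A^\mu\gamma_5H\rangle\nonumber\\
&-i\beta\langle\bar Hv\!\cdot\!(\mathcal V-\rho)H\rangle+i\lambda\langle\bar H\sigma_{\mu\nu}F^{\mu\nu}H\rangle,\\
\mathcal L_{\bar3}={}&l_B\langle\bar{\mathcal B}_{\bar3}\sigma\mathcal B_{\bar3}\rangle+i\beta_B\langle\bar{\mathcal B}_{\bar3}v\!\cdot\!(\mathcal V-\rho)\mathcal B_{\bar3}\rangle,\\
\mathcal L_6={}&l_S\langle\bar{\mathcal S}_\mu\sigma\mathcal S^\mu\rangle-\tfrac32g_1\varepsilon^{\mu\nu\lambda\kappa}v_\kappa\langle\bar{\mathcal S}_\mu\mathcal A_\nu\mathcal S_\lambda\rangle\nonumber\\
&+i\beta_S\langle\bar{\mathcal S}_\mu v\!\cdot\!(\mathcal V-\rho)\mathcal S^\mu\rangle+\lambda_S\langle\bar{\mathcal S}_\mu F^{\mu\nu}\mathcal S_\nu\rangle .
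\end{align}
Here $\mathcal A_\mu$ and $\mathcal V_\mu$ are the axial and vector currents of the pseudoscalar octet. The field $\rho_\mu=ig_V\mathbb V_\mu/\sqrt2$ contains the ideally mixed vector nonet, and $F_{\mu\nu}$ is its field strength. These are three-flavor Lagrangians, so the couplings of $B_s^{(*)}$, $K$, $K^*$ and $\phi$ require no new parameter.

The couplings of Ref.~\cite{WCCL} are $g_S=0.76$, $l_B=-3.65$, $l_S=6.20$, $g=0.59$, $g_1=0.94$, $f_\pi=132$ MeV, $(\beta,\beta_B,\beta_S)g_V=(-5.25,-6,12)$, and $(\lambda,\lambda_S)g_V=(-3.27,19.2)$ GeV$^{-1}$. The masses in MeV are \cite{WCCL,PDG}
\begin{center}
\begin{tabular}{lr@{\qquad}lr@{\qquad}lr}
\toprule
$\sigma$&600&$B$&5279.57&$\Xi_b$&5794.35\\
$\pi$&137.27&$B^*$&5324.75&$\Xi_b'$&5934.90\\
$\eta$&547.86&$B_s$&5366.9&$\Xi_b^*$&5953.90\\
$\rho$&775.26&$B_s^*$&5415.4&$\Lambda_b$&5619.6\\
$\omega$&782.66&$K$&495.6&$\Sigma_b$&5813.1\\
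$\phi$&1019.5&$K^*$&893.6&$\Sigma_b^*$&5832.5\\
&&&&$\Omega_b$&6045.8\\
\bottomrule
\end{tabular}
\end{center}
For the $\Omega_b^*$ we use only $m_{\Omega_b^*}\ge m_{\Omega_b}$.

\subsection{Effective potentials}

Each vertex carries the form factor $\mathcal F_\Lambda(q)=\Lambda^2/(\Lambda^2+q^2)$, where $q=|\bm q|$. We work in the static approximation, which sets the energy transfer to zero. In the elastic blocks it vanishes anyway. Define
\begin{equation}
Y_m(r)=\int\!\frac{d^3q}{(2\pi)^3}e^{i\bm q\cdot\bm r}\mathcal F_\Lambda^2D_m,\qquad D_m=\frac1{q^2+m^2}.
\end{equation}
We need only those blocks of the potential in which each hadron stays in its spin and flavor multiplet. They have the form
\begin{align}
V&=V_C+\bm S_1\!\cdot\!\bm S_2\,V_S+S_{12}V_T,\label{V}\\
V_C&=-a_\sigma Y_\sigma+a_VY_{\mathbb V},\nonumber\\
V_S&=\tfrac13\nabla^2(a_PY_{\mathbb P}+2a_MY_{\mathbb V}),\nonumber\\
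V_T&=\tfrac13(\partial_r^2-r^{-1}\partial_r)(a_PY_{\mathbb P}-a_MY_{\mathbb V}),\nonumber
\end{align}
with $S_{12}=3(\bm S_1\cdot\hat{\bm r})(\bm S_2\cdot\hat{\bm r})-\bm S_1\cdot\bm S_2$. The functions $Y_{\mathbb P}$ and $Y_{\mathbb V}$ are the sums $\sum_{\mathcal E}\mathcal G_{\mathcal E}Y_{m_{\mathcal E}}$ over the exchanged pseudoscalar and vector mesons, with flavor factors $\mathcal G_{\mathcal E}$.

We use light-spin notation, as in Ref.~\cite{light}. The operator $\bm S_2$ is the meson spin. In terms of the baryon spin $\bm J_1$, the diquark spin $\bm S_1$ is $0$ for the antitriplet, $\frac43\bm J_1$ for the spin-$1/2$ sextet, and $\frac23\bm J_1$ for the spin-$3/2$ sextet. The strengths are
\begin{align}
a_\sigma&=-2l_Bg_S=5.548\ \ (\bar3_F),\quad l_Sg_S=4.712\ \ (6_F),\nonumber\\
a_V&=\tfrac12\beta\beta_Bg_V^2=-\tfrac14\beta\beta_Sg_V^2=15.75,\nonumber\\
a_P&=3gg_1/(4f_\pi^2)=23.872~{\rm GeV}^{-2},\nonumber\\
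a_M&=-\tfrac12\lambda\lambda_Sg_V^2=31.392~{\rm GeV}^{-2}.
\end{align}
They are common to a whole flavor multiplet and can be read from the nonstrange potentials in Table III of Ref.~\cite{Wan}. For example, the $I=3/2$ $\Sigma_bB^*$ channel has $\mathcal G_\pi=\mathcal G_\rho=1$. Its pion and magnetic $\rho$ coefficients there are $gg_1/6f_\pi^2$ and $-\lambda\lambda_Sg_V^2/9$, and its spin operators are $3/2$ times ours.

A meson matrix in a baryon trace acts on one index of a symmetric or antisymmetric tensor. It therefore acts equally on the two light quarks, and
\begin{equation}
\mathcal G_{\mathcal E}=\sum_{a\in\mathcal E}(t_1^a+t_2^a)\,t_3^a,\qquad{\rm tr}\,t^at^b=\delta^{ab},
\end{equation}
where quark 3 belongs to the meson. For $\bar B$ mesons, charge conjugation replaces $t_3^a$ by $(t_3^a)^T$ for pseudoscalar exchange and by $-(t_3^a)^T$ for vector exchange. This reduces to the $G$-parity rule for nonstrange exchanges.

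For $K$ and $K^*$, the operator $\sum_at_i^at_3^a$ interchanges a strange and a nonstrange quark. With normalized symmetric and antisymmetric pairs $\{\cdot\}$ and $[\cdot]$, this gives
\begin{equation}
\mathcal G_K\,uus=\sqrt2\,\{us\}u,\qquad\mathcal G_K\,[ud]s=[us]d-[ds]u .
\end{equation}
Hence the $I=1$ transition $\Sigma_bB_s\to\Xi_b'B$ and the $I=0$ transition $\Lambda_bB_s\to\Xi_bB$ both have the factor $\sqrt2$. Table~\ref{flavor} lists all the factors we use.

\begin{table}[tb]
\caption{Flavor factors $\mathcal G_{\mathcal E}$. Each row also applies to the spin partners of the hadrons shown.}\label{flavor}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccccc}
\toprule
Block&$\pi$&$\eta$&$\rho$&$\omega$&$\phi$&$K,K^*$\\
\midrule
$\Xi_b^{(\prime)}B$, $I=0$&$-\frac32$&$-\frac16$&$-\frac32$&$\frac12$&0&0\\
$\Xi_b^{(\prime)}B$, $I=1$&$\frac12$&$-\frac16$&$\frac12$&$\frac12$&0&0\\
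$\Lambda_bB_s$, $\Sigma_bB_s$&0&$-\frac23$&0&0&0&0\\
$B_s\to B$ transitions&0&0&0&0&0&$\sqrt2$\\
$\Xi_b^{(\prime)}\bar B$, $I=0$&$\frac32$&$-\frac16$&$-\frac32$&$-\frac12$&0&0\\
$\Omega_b\bar B_s$&0&$\frac43$&0&0&$-2$&0\\
\bottomrule
\end{tabular}
\end{table}

As in Ref.~\cite{WCCL}, the levels belonging to a threshold are defined by keeping that channel and all heavier ones. A level is an eigenvalue $E<0$ of the resulting Hamiltonian $H$, measured from that threshold. The potential is bounded and vanishes at infinity, so the essential spectrum starts at zero. By the min--max principle \cite{RS}, an $n$-dimensional trial space of fixed $I$, $I_3$, $J^P$ and $J_z$ on which $\langle H\rangle\le-B<0$ gives $n$ levels bound by at least $B$. Channels and partial waves outside the trial space cannot weaken this bound. Our results are therefore independent of the blocks omitted from Eq.~(\ref{V}), including the antitriplet--sextet couplings.

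\subsection{Trial functions and matrix elements}

We use the normalized radial functions $\phi_{L,\alpha}\propto r^Le^{-\alpha r/2}$ with $L=0,1$. Their kinetic energy, including the centrifugal term, is $\alpha^2/8\mu$, where $\mu$ is the reduced mass. Partial fractions give
\begin{equation}
4\pi rY_m=\frac{\Lambda^4(e^{-mr}-e^{-\Lambda r})}{(\Lambda^2-m^2)^2}-\frac{\Lambda^3re^{-\Lambda r}}{2(\Lambda^2-m^2)} .
\end{equation}
With $\varrho=\Lambda^3/8\pi$, it follows that $\nabla^2Y_m=m^2Y_m-\varrho e^{-\Lambda r}$ and
\begin{equation}
\int_0^\infty\! re^{-\alpha r}Y_m\,dr=\frac{\varrho}{(\Lambda+m)^2(\alpha+\Lambda)^2}\Big(1+\frac{2\Lambda}{\alpha+m}\Big).
\end{equation}
Differentiating $n$ times in $\alpha$ yields $\int_0^\infty r^{n+1}e^{-\alpha r}Y_m\,dr=n!\,Nh_n/\alpha^{n+2}$, where
\begin{gather}
x=\frac\alpha{\alpha+\Lambda},\qquad w=\frac\alpha{\alpha+m},\qquad N=\frac{\varrho x^2}{(\Lambda+m)^2},\nonumber\\
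h_n=(n+1)x^n+\frac{2\Lambda}{\alpha+m}\sum_{k=0}^n(k+1)x^kw^{n-k}.\label{hn}
\end{gather}
The radial expectation values are therefore
\begin{align}
\langle Y_m\rangle_L&=Nh_{2L+1}/(2L+2),\nonumber\\
\langle\nabla^2Y_m\rangle_L&=m^2\langle Y_m\rangle_L-\varrho x^{2L+3},\nonumber\\
\langle Y_m''-Y_m'/r\rangle_1&=\tfrac18\alpha^2N(5h_1-6h_2+2h_3).\label{me}
\end{align}
In the last line, integration by parts turns $r^4e^{-\alpha r}(Y_m''-Y_m'/r)$ into $(15r^2-9\alpha r^3+\alpha^2r^4)e^{-\alpha r}Y_m$.

Let $C$, $Z$ and $T$ be the radial expectation values of $V_C$, $V_S$ and $V_T$. They are listed in Table~\ref{radial}. Let $\zeta$ and $\tau$ be the expectation values of $\bm S_1\cdot\bm S_2$ and $S_{12}$ in the spin-angular state. A one-channel trial state then has
\begin{equation}
\langle H\rangle=\frac{\alpha^2}{8\mu}+C+\zeta Z+\tau T.\label{E}
\end{equation}

\begin{table}[tb]
\caption{Radial matrix elements in MeV from Eqs.~(\ref{hn}) and (\ref{me}), with $\Lambda$ and $\alpha$ in GeV. Each block includes its spin partners. A dash marks an entry that is not needed.}\label{radial}
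\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccclrrr}
\toprule
$L$&$\Lambda$&$\alpha$&Block $(I)$&$C$&$Z$&$T$\\
\midrule
0&0.38&0.24&$\Xi_b'B$ (0)&$-4.371$&1.338&--\\
&&0.24&$\Sigma_bB_s$ (1)&$-1.391$&0.123&--\\
&&0.48&$B_s\to B$&9.000&$-3.053$&--\\
&&0.72&$\Xi_b'B$ (1)&6.701&$-4.743$&--\\
&&0.48&$\Xi_b'\bar B$ (0)&$-19.873$&$-0.494$&--\\
&&0.48&$\Omega_b\bar B_s$ (0)&$-13.782$&0.807&--\\
\midrule
0&0.50&0.32&$\Sigma_bB_s$ (1)&$-2.960$&0.412&--\\
&&0.32&$\Lambda_bB_s$ (0)&$-3.485$&--&--\\
&&0.64&$B_s\to B$&19.120&$-9.962$&--\\
&&0.96&$\Xi_b'B$ (1)&14.043&$-13.762$&--\\
&&0.96&$\Xi_bB$ (0)&$-37.661$&--&--\\
\midrule
1&0.38&0.48&$\Xi_b'\bar B$ (0)&$-7.269$&$-0.593$&1.908\\
&0.50&0.65&$\Xi_b'\bar B$ (0)&$-16.720$&$-1.258$&5.305\\
&0.60&0.80&$\Xi_b'\bar B$ (0)&$-28.872$&--&--\\
&&0.80&$\Xi_b\bar B$ (0)&$-29.827$&--&--\\
&&0.80&$\Xi_b'B$ (0)&$-17.271$&6.630&$-4.355$\\
\bottomrule
\end{tabular}
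\end{table}

Both spin operators vanish unless a sextet baryon is paired with a vector meson. For a spin-$1/2$ baryon, $\bm S_1\cdot\bm S_2=-\frac43,\frac23$ at total spin $S=\frac12,\frac32$. For a spin-$3/2$ baryon, it equals $-\frac53,-\frac23,1$ at $S=\frac12,\frac32,\frac52$. In an $S$ wave, $\tau=0$. In a $P$ wave, quantizing the spins along $\hat{\bm r}$ gives
\begin{multline}
\langle{}^{2S'+1}P_J|S_{12}|{}^{2S+1}P_J\rangle=\frac3{2J+1}\sum_kC^{Jk}_{S'k,10}C^{Jk}_{Sk,10}\\
\times\langle S'k|3S_{1z}S_{2z}-\bm S_1\!\cdot\!\bm S_2|Sk\rangle ,
\end{multline}
with the baryon spin coupled first. For $J=1/2$, in the basis $({}^2P,{}^4P)$, the matrices for baryon spin $1/2$ and $3/2$ are respectively
\begin{equation}
\begin{pmatrix}0&-\frac{2\sqrt2}3\\[1mm]-\frac{2\sqrt2}3&-\frac43\end{pmatrix},\qquad
\begin{pmatrix}0&\frac7{3\sqrt5}\\[1mm]\frac7{3\sqrt5}&-\frac{16}{15}\end{pmatrix}.\label{T1}
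\end{equation}
For $J=3/2$ and baryon spin $3/2$, in the basis $({}^2P,{}^4P,{}^6P)$, the matrix is
\begin{equation}
\begin{pmatrix}0&-\frac{7\sqrt2}{30}&\frac{2\sqrt3}5\\[1mm]-\frac{7\sqrt2}{30}&\frac{64}{75}&\frac{7\sqrt6}{50}\\[1mm]\frac{2\sqrt3}5&\frac{7\sqrt6}{50}&-\frac{28}{25}\end{pmatrix}.\label{T3}
\end{equation}
Finally, $\tau=-4/15$ for ${}^4P_{5/2}$ with baryon spin $1/2$, and $\tau=-2/5$ for ${}^6P_{7/2}$.

Two states of Ref.~\cite{WCCL} provide a check of the normalization. Equation~(\ref{E}) gives $-10.5$ MeV for $\Xi_bB$ at $(\Lambda,\alpha)=(0.55,0.70)$ GeV, and $-10.4$ MeV for $\Xi_b^*B^*$ with $0(1/2^-)$ at $(0.38,0.72)$ GeV. These lie slightly above the numerical values $-11.84$ and $-11.80$ MeV found there, as upper bounds should.

\subsection{Dependence on the cutoff}

A larger cutoff strengthens the repulsive forces as well as the attractive ones. In the high-spin hidden-bottom channels, for instance, the repulsive core grows like $\Lambda^3$. Nevertheless, the ground state can only move down.

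\medskip\noindent\textbf{Proposition 1.} \textit{Let $h_\Lambda=h_0+V_\Lambda(\bm r)$ act on $L^2(\mathbb R^3;\mathbb C^n)$, where $h_0$ contains the kinetic energies and thresholds. Let the Hermitian matrix $V_\Lambda$ be the Fourier transform of $\mathcal F_\Lambda^2\,v(\bm q)$, with $v$ bounded and independent of $\Lambda$. Then $e(\Lambda)=\inf{\rm spec}\,h_\Lambda$ is nonincreasing in $\Lambda$.}

\medskip\noindent\textit{Proof.} Let $\Lambda\ge\Lambda_0$ and $\theta=\Lambda_0^2/\Lambda^2$. Then
\begin{equation}
\mathcal F_{\Lambda_0}=\mathcal F_\Lambda\,[\theta+(1-\theta)\mathcal F_{\Lambda_0}].\label{sd}
\end{equation}
The bracket is the Fourier transform of the probability distribution $\theta\,\delta^3(\bm a)+(1-\theta)\Lambda_0^2e^{-\Lambda_0a}/4\pi a$. Let $\nu$ be the convolution of this distribution with itself. Squaring Eq.~(\ref{sd}) gives $V_{\Lambda_0}(\bm r)=\int d\nu(\bm a)\,V_\Lambda(\bm r-\bm a)$. For a normalized $\psi$, put $\psi_{\bm a}(\bm r)=\psi(\bm r+\bm a)$. Since $h_0$ commutes with translations,
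\begin{equation}
\langle\psi|h_{\Lambda_0}|\psi\rangle=\int d\nu(\bm a)\,\langle\psi_{\bm a}|h_\Lambda|\psi_{\bm a}\rangle\ge e(\Lambda).
\end{equation}
Taking the infimum over $\psi$ completes the proof. \hfill$\square$

\medskip
Identities such as Eq.~(\ref{sd}) are known in probability theory as self-decomposability \cite{Sato}. Monotonicity in a cutoff is also known for the polaron \cite{Miyao}, where the proof uses the attractive sign of the coupling. No sign condition is needed here.

Translations mix angular momenta, so one more step is needed to fix $J^P$. Take one channel, or two channels with the same hadron spins, and apply Proposition 1 to the central potential $V_C+\zeta V_S$, with $\zeta$ evaluated at $S=J$. Its lowest state has $L=0$, because the centrifugal term is positive. On $L=0$ states this Hamiltonian has the same expectation values as the full $H$ in the ${}^{2J+1}S_J$ wave. \textit{Every $S$-wave bound below therefore holds for all larger cutoffs.}

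The $P$-wave levels are excited states and need a separate argument.

\medskip\noindent\textbf{Proposition 2.} \textit{Let $f(\Lambda)=C+\zeta Z+\tau T$ for a fixed $P$-wave trial state in an isoscalar $\Xi_b^{(\prime,*)}\bar B^{(*)}$ channel.}

\textit{(a) If $\zeta=\tau=0$, then $f(\Lambda)\le\max\{f(\Lambda_0),f(\infty)\}$ for all $\Lambda\ge\Lambda_0$.}

\textit{(b) Let the baryon be a sextet, with $0.48\le\alpha\le0.65$ GeV, $|\zeta|\le1$, $\tau<0$ and $2|\tau|+\zeta\ge0$. Put $\gamma=\frac23a_M\alpha^2$. Then $f$ is nonincreasing if $Q\ge19.76$, where}
\begin{equation}
Q=\gamma\min\Big\{12|\tau|,\ \tfrac34\big(\sqrt{2|\tau|}+\sqrt{2|\tau|+\zeta}\big)^2\Big\}.\label{Q}
\end{equation}

\noindent\textit{Proof.} Put $u=q^2/\alpha^2$. In the state $\phi_{1,\alpha}$, the Bessel functions $j_0(qr)$ and $j_2(qr)$ have the expectation values $(1-u)/(1+u)^4$ and $2u/(1+u)^4$. Define
\begin{gather*}
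D=\tfrac32D_\rho+\tfrac12D_\omega,\qquad P=a_P(\tfrac32D_\pi-\tfrac16D_\eta),\\
\kappa=a_V+a_\sigma D_\sigma/D,\qquad R=P/(2a_MD).
\end{gather*}
Since $(\partial_r^2-r^{-1}\partial_r)j_0(qr)=q^2j_2(qr)$, Eq.~(\ref{V}) gives
\begin{align}
f(\Lambda)&=\frac1{2\pi^2}\int_0^\infty\frac{q^2\,\mathcal F_\Lambda^2\,D\,W}{(1+u)^4}\,dq,\label{f}\\
W&=(u-1)[\kappa-\zeta\gamma u(1-R)]+\tau\gamma u^2(1+2R).\nonumber
\end{align}

(a) Here $W$ has the sign of $q-\alpha$. We have $\partial_\Lambda\mathcal F_\Lambda^2=4q^2\mathcal F_\Lambda^3/\Lambda^3$. The ratio $\mathcal F_\Lambda(q)/\mathcal F_\Lambda(\alpha)$ decreases with $\Lambda$ for $q<\alpha$ and increases for $q>\alpha$. Hence $\Lambda^3f'(\Lambda)/\mathcal F_\Lambda(\alpha)^3$ is increasing. So $f'$ changes sign at most once, from negative to positive, and the claim follows.

(b) Since $\mathcal F_\Lambda$ increases with $\Lambda$, it suffices to show that $W\le0$. From $2D_\omega\le D\le2D_\pi$ and $\frac43a_PD_\pi\le P\le\frac32a_PD_\pi$ we obtain
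\begin{gather*}
15.75\le\kappa\le a_V+\frac{a_\sigma m_\omega^2}{2m_\sigma^2}<19.76,\\
\frac14<\frac{a_P}{3a_M}\le R\le\frac{3a_P}{8a_M}\,\frac{q^2+m_\omega^2}{q^2+m_\pi^2}.
\end{gather*}
The last expression is below 1 for $q\ge0.48$ GeV.

For $u\le1$, we have $\gamma u<8.9$ and $\gamma uR=q^2P/3\le a_P/2<12$. The square bracket in $W$ is then positive, so $W\le0$.

For $u>1$, note that $W$ is affine in $R$, so it is enough to check $R=1/4$ and $R=1$. Put $A=|\tau|(1+2R)$ and $A'=A+\zeta(1-R)$, both nonnegative at these two values. Then
\begin{align*}
\frac W{u-1}&=\kappa-\gamma\Big[A+A'+A'(u-1)+\frac A{u-1}\Big]\\
&\le\kappa-\gamma\big(\sqrt A+\sqrt{A'}\big)^2\le\kappa-Q\le0 .
\end{align*}
This proves (b). \hfill$\square$

\section{Results and discussions}\label{results}

\subsection{Singly-strange hidden-bottom systems}

\paragraph{Isoscalar $\Xi_b^{(\prime,*)}B^{(*)}$ systems}

All ten $S$-wave channels have $\mu\ge2.762$ GeV and $-5/3\le\zeta\le1$. The antitriplet channels have $\zeta=0$ and a stronger scalar attraction than the sextet channels. At $\Lambda=0.38$ GeV, the first row of Table~\ref{radial} therefore gives, in every case,
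\begin{equation}
\langle H\rangle\le(2.607-4.371+1.338)~{\rm MeV}<-0.42~{\rm MeV}.
\end{equation}
By Proposition 1, all ten hidden-bottom levels of Ref.~\cite{WCCL} exist for every $\Lambda\ge0.38$ GeV. This includes the $5/2^-$ level, which was tabulated there only for $\Lambda\ge0.51$ GeV.

\paragraph{Isovector $\Sigma_b^{(*)}B_s^{(*)}$ systems}

Vector exchange is repulsive in the $I=1$ $\Xi_b'B$ channel. However, this channel lies only $34$ MeV above $\Sigma_bB_s$. In the basis $(\Sigma_bB_s,\Xi_b'B)$, the vector flavor factors add up to
\begin{equation}
\begin{pmatrix}0&\sqrt2\\ \sqrt2&1\end{pmatrix},
\end{equation}
with eigenvalues $-1$ and $2$. The first belongs to the flavor octet and equals the total factor in the isoscalar $\Xi_b'B$ channel. This attraction is lost if $\Sigma_bB_s$ is omitted.

To show that it binds with the physical masses, we take $\phi_{0,\alpha}$ in the lower channel and $\phi_{0,3\alpha}$ in the $\Xi_b^{(\prime,*)}B^{(*)}$ channel with the same hadron spins. Their product is $(3\sqrt3/8)\,\phi_{0,2\alpha}^2$. On this two-dimensional space,
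\begin{align}
H_{11}&=\alpha^2/8\mu_1+(C+\zeta Z)_{11}(\alpha),\nonumber\\
H_{22}&=9\alpha^2/8\mu_2+\Delta+(C+\zeta Z)_{22}(3\alpha),\nonumber\\
H_{12}&=\tfrac{3\sqrt3}8\,(C+\zeta Z)_{12}(2\alpha),
\end{align}
where $\Delta$ is the gap between the thresholds. A level exists if $H_{12}^2>H_{11}H_{22}$, and it is bound by at least
\begin{equation}
B=\sqrt{\tfrac14(H_{22}-H_{11})^2+H_{12}^2}-\tfrac12(H_{11}+H_{22}).
\end{equation}
We choose $\alpha=0.24$ GeV at $\Lambda=0.38$ GeV and $\alpha=0.32$ GeV at $\Lambda=0.50$ GeV. Table~\ref{two} shows two isovector levels at the first cutoff and five at the second. Proposition 1 extends each bound to all larger cutoffs.

\begin{table}[tb]
\caption{Hidden-bottom levels bound through strange-meson exchange. Energies are in MeV. The matrix elements are evaluated at $\Lambda_0$ (GeV), and the binding energy is at least $B$ for every $\Lambda\ge\Lambda_0$. Values of $B$ are rounded down.}\label{two}
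\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clcrrrrr}
\toprule
$\Lambda_0$&Level&$I(J^P)$&$\Delta$&$H_{11}$&$H_{22}$&$H_{12}$&$B$\\
\midrule
0.38&$\Sigma_bB_s^*$&$1(\frac12^-)$&31.15&1.014&67.26&8.49&0.05\\
&$\Sigma_b^*B_s^*$&$1(\frac12^-)$&30.75&0.968&68.41&9.15&0.25\\
\midrule
0.50&$\Sigma_bB_s$&$1(\frac12^-)$&34.47&1.627&89.74&12.42&0.08\\
&$\Sigma_b^*B_s$&$1(\frac32^-)$&34.07&1.620&89.28&12.42&0.10\\
&$\Sigma_bB_s^*$&$1(\frac12^-)$&31.15&1.056&104.59&21.05&3.0\\
&$\Sigma_b^*B_s^*$&$1(\frac12^-)$&30.75&0.911&108.71&23.20&3.8\\
&$\Sigma_b^*B_s^*$&$1(\frac32^-)$&30.75&1.324&94.95&16.73&1.5\\
&$\Lambda_bB_s$&$0(\frac12^-)$&87.42&1.178&91.46&12.42&0.49\\
&$\Lambda_bB_s^*$&$0(\frac12^-,\frac32^-)$&84.10&1.156&87.95&12.42&0.58\\
\bottomrule
\end{tabular}
\end{table}

The static approximation is conservative at the two tabulated cutoffs. All entries have $\zeta\le0$, so the momentum-space integrand of $H_{12}$ is positive. Restoring the energy transfer $q_0\approx0.1$ GeV replaces $q^2$ by $q^2-q_0^2$ in the denominators of the propagators and form factors, which increases $H_{12}$.

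\paragraph{$\Lambda_bB_s^{(*)}$ systems}

The same construction applies to $\Lambda_bB_s^{(*)}$ coupled to the isoscalar $\Xi_bB^{(*)}$ channel, with $\zeta=0$. The last two rows of Table~\ref{two} give three levels for every $\Lambda\ge0.50$ GeV. For these cutoffs the spectrum begins below $10986.5$ MeV, which is $87$ MeV under the $\Xi_bB$ threshold.

\medskip
In summary, the hidden-bottom sector contains the following levels beyond the ten of Ref.~\cite{WCCL}:
\begin{itemize}
\item for $\Lambda\ge0.38$ GeV, $\Sigma_bB_s^*$ and $\Sigma_b^*B_s^*$ with $1(1/2^-)$;
\item for $\Lambda\ge0.50$ GeV, also $\Sigma_bB_s$ with $1(1/2^-)$, $\Sigma_b^*B_s$ and $\Sigma_b^*B_s^*$ with $1(3/2^-)$, $\Lambda_bB_s$ with $0(1/2^-)$, and $\Lambda_bB_s^*$ with $0(1/2^-)$ and $0(3/2^-)$.
\end{itemize}

\subsection{Singly-strange double-bottom systems}

\paragraph{Negative-parity $\Xi_b^{(\prime,*)}\bar B^{(*)}$ and $\Omega_b^{(*)}\bar B_s^{(*)}$ systems}

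Take $\Lambda=0.38$ GeV and $\alpha=0.48$ GeV. For the ten isoscalar $\Xi_b^{(\prime,*)}\bar B^{(*)}$ channels, the least favorable reduced mass and spin give
\begin{equation}
\langle H\rangle\le(10.428-19.873+0.824)~{\rm MeV}<-8.6~{\rm MeV}.
\end{equation}
The $\Omega_b^{(*)}\bar B_s^{(*)}$ pairs have the same isospin and net strangeness, and $\phi$ exchange is attractive between them. Their seven $S$-wave channels have $\mu\ge2.843$ GeV, so
\begin{equation}
\langle H\rangle\le(10.131-13.782+0.808)~{\rm MeV}<-2.8~{\rm MeV}.
\end{equation}
By Proposition 1, these seventeen levels exist for every $\Lambda\ge0.38$ GeV.

\paragraph{Positive-parity $\Xi_b'\bar B^*$ and $\Xi_b^*\bar B^*$ systems}

In the isoscalar double-bottom channel, $\mathcal G_\pi$ is positive while $\mathcal G_\rho$ and $\mathcal G_\omega$ are negative. By Eq.~(\ref{V}), the three tensor forces add. The same coherence is known in the isoscalar nucleon--antinucleon interaction \cite{BDR}. In a $P$ wave the tensor force acts at first order, and it can overcome the centrifugal barrier.

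Table~\ref{pwave} lists five spin-angular trial states, with $\tau$ from Eqs.~(\ref{T1}) and (\ref{T3}) and the values below them. At $\Lambda=0.38$ GeV and $\alpha=0.48$ GeV, the four terms of Eq.~(\ref{E}) are, in MeV,
\begin{align}
\Xi_b'\bar B^*(\tfrac12^+):&\quad10.261-7.269-0.232-3.433\simeq-0.67,\nonumber\\
\Xi_b^*\bar B^*(\tfrac32^+):&\quad10.246-7.269-0.415-2.863\simeq-0.30.
\end{align}
Both states are bound at the reference cutoff, using only hadron channels already present in Ref.~\cite{WCCL}. At $\Lambda=0.50$ GeV and $\alpha=0.65$ GeV, all five trial states have negative energy. Each meets the hypotheses of Proposition 2(b), so the bounds persist at every larger cutoff.

\begin{table}[tb]
\caption{Isoscalar double-bottom $P$-wave levels. The unnormalized vectors refer to the bases of Eqs.~(\ref{T1}) and (\ref{T3}). The binding energy is at least $B_{\Lambda_0}$ (MeV) for every $\Lambda\ge\Lambda_0$. The quantity $Q$ of Eq.~(\ref{Q}) is evaluated at the smaller $\alpha$ used for that level and rounded down.}\label{pwave}
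\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccrrccc}
\toprule
Level&$J^P$&Vector&$\zeta$&$\tau$&$Q$&$B_{0.38}$&$B_{0.50}$\\
\midrule
$\Xi_b'\bar B^*$&$\frac12^+$&$(2,5)$&0.3908&$-1.7996$&54&0.67&7.9\\
&$\frac52^+$&${}^4P$&$2/3$&$-4/15$&22&--&0.15\\
$\Xi_b^*\bar B^*$&$\frac12^+$&$(1,-2)$&$-0.8667$&$-1.6881$&77&--&5.7\\
&$\frac32^+$&$(2,1,-6)$&0.6992&$-1.5007$&48&0.30&6.7\\
&$\frac72^+$&${}^6P$&1&$-2/5$&33&--&1.3\\
\bottomrule
\end{tabular}
\end{table}

The two levels found at $0.38$ GeV survive two common changes of the short-range prescription. First, one may drop the smeared contact term $-\varrho e^{-\Lambda r}$ from $\nabla^2Y_m$. This adds $\frac13(\frac43a_P-4a_M)\varrho e^{-\Lambda r}<0$ to $V_S$, and it lowers both trial energies because $\zeta>0$.

Second, one may use the form factor $(\Lambda^2-m^2)/(\Lambda^2+q^2)$ of Ref.~\cite{Luo}, keeping the present couplings. Each matrix element in Eq.~(\ref{me}) is then multiplied by $(1-m^2/\Lambda^2)^2$. At $\Lambda=\alpha=1$ GeV we find $(C,Z,T)=(-12.85,-10.27,22.98)$ MeV. The same two vectors give binding energies of at least $13$ and $10$ MeV.

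\paragraph{Positive-parity $\Xi_b\bar B^{(*)}$, $\Xi_b'\bar B$ and $\Xi_b^*\bar B$ systems}

In these four channels the elastic potential is independent of spin, so all ${}^{2S+1}P_J$ waves of one channel have the same trial energy. At $\Lambda=0.60$ GeV and $\alpha=0.80$ GeV we obtain, in MeV,
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llccc}
\toprule
Channel&Waves&$\alpha^2/8\mu$&$C$&$B$\\
\midrule
$\Xi_b\bar B$&${}^2P_{1/2,3/2}$&28.959&$-29.827$&0.86\\
$\Xi_b\bar B^*$&${}^2P_{1/2,3/2}$, ${}^4P_{1/2,3/2,5/2}$&28.831&$-29.827$&0.99\\
$\Xi_b'\bar B$&${}^2P_{1/2,3/2}$&28.632&$-28.872$&0.23\\
$\Xi_b^*\bar B$&${}^4P_{1/2,3/2,5/2}$&28.589&$-28.872$&0.28\\
\bottomrule
\end{tabular}
\end{center}
For $\Xi_b\bar B^*$ with $J=1/2$ or $3/2$, the trial space is two-dimensional and $H$ restricts to a negative multiple of the identity. Each of these sectors thus has two levels, and the total is twelve.

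As $\Lambda\to\infty$, $\langle Y_m\rangle_1$ tends to $\alpha w^4/16\pi$. This gives $f(\infty)=-41.2$ MeV for the sextet and $-42.6$ MeV for the antitriplet, both below $f(0.60~{\rm GeV})$. By Proposition 2(a), the twelve bounds hold for every $\Lambda\ge0.60$ GeV.

The hidden-bottom sector also has $P$-wave levels at this cutoff. For isoscalar $\Xi_b^*B^*$, the vectors $(3,1)$ with $J^P=1/2^+$ and $(9,-3,1)$ with $3/2^+$ have $(\zeta,\tau)=(-1.5667,0.5194)$ and $(-1.5385,0.3823)$. The last row of Table~\ref{radial} gives binding energies of at least $1.4$ and $0.6$ MeV. We establish these two levels only at $\Lambda=0.60$ GeV and leave them out of the totals.

\medskip
In summary, the double-bottom sector contains the following isoscalar levels beyond the ten of Ref.~\cite{WCCL}:
\begin{itemize}
\item for $\Lambda\ge0.38$ GeV, $\Xi_b'\bar B^*$ with $1/2^+$, $\Xi_b^*\bar B^*$ with $3/2^+$, and the seven $S$-wave $\Omega_b^{(*)}\bar B_s^{(*)}$ levels;
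\item for $\Lambda\ge0.50$ GeV, also $\Xi_b'\bar B^*$ with $5/2^+$, and $\Xi_b^*\bar B^*$ with $1/2^+$ and $7/2^+$;
\item for $\Lambda\ge0.60$ GeV, also the twelve $P$-wave levels of $\Xi_b\bar B$, $\Xi_b\bar B^*$, $\Xi_b'\bar B$ and $\Xi_b^*\bar B$.
\end{itemize}
The two sectors together give $12+19=31$, $18+22=40$ and $18+34=52$ levels in the three cutoff ranges.

\section{Summary and Outlook}\label{summary}

We have shown that the interaction of Ref.~\cite{WCCL} supports at least 31, 40 and 52 singly-strange levels for all cutoffs from $0.38$, $0.50$ and $0.60$ GeV upward. The twenty previously predicted states exist throughout the first range. The additional ones arise mainly from strange-meson exchange, from $\phi$ exchange, and from the central and tensor attraction in double-bottom $P$ waves. Proposition 1 applies to any static OBE model with this form factor.

These are statements about the model, and the counts are lower bounds. As in Ref.~\cite{WCCL}, a level above the lowest threshold is a bound state of the Hamiltonian with the lighter channels removed. We have not calculated the widths and shifts caused by those channels, or by channels such as $\Upsilon\Lambda$ and $\Xi_{bb}\bar K$. They may exceed the binding energies of the shallowest levels. The bounds involving $B_s^{(*)}$ use the flavor-independent $\sigma$ coupling of the model, and the two isovector bounds at $0.38$ GeV also use its spin-spin contact term. The twelve levels obtained at $0.60$ GeV lie at the upper end of the cutoff range of Ref.~\cite{WCCL}, so they are less firm predictions than those obtained at $0.38$ GeV.

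The enlarged spectrum suggests three searches at LHCb. The isovector levels are tied to the thresholds at $11180$, $11199$, $11229$ and $11248$ MeV, and their charged members can decay to $\Upsilon\Sigma^\pm$. An $\Upsilon\Lambda$ search should extend down to the $\Lambda_bB_s$ and $\Lambda_bB_s^*$ thresholds at $10987$ and $11035$ MeV. In the double-bottom sector, levels of both parities are expected just below $11260$ and $11279$ MeV, so an angular analysis will be needed to identify a peak there.

\end{document}
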